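\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\title{A central cube in the three-dimensional sandpile identity\\
and dimensional reduction in positive volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Consider the identity element of the sandpile group of a cube in $\Z^3$.
We prove that for large even side $2n$ it equals three at every site of
a concentric cube of side $2\lfloor n/80\rfloor$, and that the identity
for side $2n+1$ is obtained from it by inserting three central planes.
We also stabilize a cube in $\Z^d$ with $2d$ grains at every site and
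prove that the odometer coincides with the $(d-1)$-dimensional one on a
positive fraction of the cube. This solves a problem of Bou-Rabee.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $I_{2n}=\{1-n,\dots,n\}$ and $I_{2n+1}=\{-n,\dots,n\}$, and place
grains of sand on the cube $Q_N=I_N^d\subset\Z^d$. A site with $2d$ or
more grains can \emph{topple}, passing a grain to every neighbor.
Grains that leave the cube are lost. After finitely many topplings all
heights are at most $2d-1$, and the configuration is called
\emph{stable}. It is \emph{recurrent} if it can be reached from every
configuration by adding grains and stabilizing. The recurrent
configurations form an abelian group under addition followed by
stabilization \cite{Dhar,Creutz}.

Denote the identity of this group by $\eta_N$. In the plane it is an
intricate arrangement of periodic patterns around a large square of
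constant height two. Our first question is whether this survives in
space. Does the identity in $\Z^3$ contain a central cube of constant
height, with side proportional to $N$ and without a single defect?

Creutz \cite{Creutz} drew attention to the patterns of the planar
identity. Dhar, Ruelle, Sen and Verma \cite[Section~7]{DRSV} observed
that the identities of sides $2n$ and $2n+1$ differ by a central cross,
and the existence of the central square was listed as an open problem
in \cite{HLMMPW}. Le Borgne and Rossin \cite{LR} found a central region
of height two in sufficiently long rectangles. Caracciolo, Paoletti and
Sportiello \cite{CPS} determined the identity for a directed variant of
the model. Melchionna \cite{Mel} proved that on certain ellipses it
follows a periodic pattern outside a vanishing fraction of the sites.

Kaiser \cite[Theorem~1.1]{Kaiser} recently settled the planar problem
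for even sides: there is a $c>0$ such that $\eta_{2n}=2$ on a
concentric square of side $cn$ for all large $n$. That proof uses the
fact that a symmetric integer-valued function has even Laplacian on
the diagonal of the square. This supplies boundary values for a
comparison in the sectors between the diagonals. There is no such
parity on the diagonal planes of a cube, and we know of no earlier
result on the central region of $\eta_N$ in three dimensions.

\begin{theorem}\label{thm:cube}
Let $d=3$ and $a=\lfloor n/80\rfloor$. For all sufficiently large $n$,
\[
 \eta_{2n}(x)=3\qquad\text{for every }x\in Q_{2a}.
\]
Moreover, $\eta_{2n+1}(x)=\eta_{2n}(|x_1|,|x_2|,|x_3|)$ at every
$x\in Q_{2n+1}$ with $x_1x_2x_3\ne0$. For $x\in Q_{2a+1}$ the height
$\eta_{2n+1}(x)$ is the number of nonzero coordinates of $x$.
\end{theorem}

Our second question concerns \emph{dimensional reduction}. Start with
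$2d$ grains at every site of $Q_N$. Let $s_d$ be the final configuration
and let the \emph{odometer} $v_d(x)$ count the topplings at $x$. That
central slices of sandpiles resemble sandpiles of lower dimension was
seen by Liu, Kaplan and Gray \cite{LKG}, and Fey, Levine and Peres
\cite[Section~5]{FLP} made it a conjecture for a single source.
Bou-Rabee \cite[Theorem~1.1]{Bou} proved that $v_d$ equals $v_{d-1}$ on
the central slice of the cube, even at every step of parallel toppling.
For the final odometer the equality also holds on the adjacent slice,
away from the other central slices. These sites form a fraction
$O(1/N)$ of the cube, and \cite[Problem~1.3]{Bou} asks for an extension
to a domain of codimension zero. We give such a domain explicitly.
Write $\rho(t)$ for the distance from $t$ to $\Z\setminus I_N$.

\begin{theorem}\label{thm:red}
Let $d\ge2$, $N\ge1$ and $x=(x',z)\in I_N^{d-1}\times I_N$. If
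\[
 \rho(z)-\rho(x_i)\ge\frac{\sqrt3-1}{2}\,(N+2)
 \qquad\text{for some }i<d,
\]
then $v_d(x)=v_{d-1}(x')$ and $s_d(x)=s_{d-1}(x')+2$.
\end{theorem}

Any coordinate can play the role of $z$ (Figure~\ref{fig:region}).
With $\gamma=\sqrt3-1$, the fraction of the cube covered in this way
tends to $1-d\gamma^{d-1}+(d-1)\gamma^d$ as $N\to\infty$. This is
about $0.18$ for $d=3$ and tends to one as $d$ grows.

\begin{figure}[htbp]
 \centering
 \begin{tikzpicture}[scale=3.4]
  \fill[black!25] (0,.366) -- (.134,.5) -- (0,.634) -- cycle;
  \fill[black!25] (1,.366) -- (.866,.5) -- (1,.634) -- cycle;
  \fill[black!25] (.366,0) -- (.5,.134) -- (.634,0) -- cycle;
  \fill[black!25] (.366,1) -- (.5,.866) -- (.634,1) -- cycle;
  \draw[thick] (0,0) rectangle (1,1);
  \draw[dashed] (0,.5) -- (1,.5) (.5,0) -- (.5,1);
 \end{tikzpicture}
 \caption{Theorem~\ref{thm:red} applies as soon as some pair of
 coordinates of $x$ lies in a shaded triangle. The other coordinates
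 are arbitrary. The dashed lines are the central slices.}
 \label{fig:region}
\end{figure}

We do not expect the constant $1/80$ to be sharp, and we do not obtain
a central cube for $d\ge4$. The simulations in \cite{Bou} suggest that
dimensional reduction holds on a larger domain than ours and for other
initial heights. We do not prove this.

For the proof of Theorem~\ref{thm:cube}, write $\eta_{2n}$ as the
lattice Laplacian of an integer-valued function $u\le0$ vanishing
outside the cube. On the central cube we expect $u$ to have second
difference one in each coordinate. The main step is the one-sided bound
\[
 u(t+1,y)-u(t,y)\le t\qquad(0\le t\le a,\ y\in\Z^2),
\]
which holds in a whole slab and makes no reference to diagonals.
Recurrence then turns it into an equality on $Q_{2a}$.

The bound comes from integrality. The next available second difference
is two, and a parabola with that second difference rises by about $n^2$
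between the center and a face. We show that the bound holds once $u$
is shallower than this parabola by a fixed proportion. The linear
maximum principle gives a depth of about $1.12\,n^2$, which is too
large. We therefore use it only outside a ball. Inside the ball, a
minimum principle special to integer-valued functions brings the depth
below $0.987\,n^2$.

Subtracting an integer-valued quadratic, and then using integrality to
make an approximate bound exact, is a technique used by Kalinin
\cite{Kal} for the boundary of the single-source sandpile and by Kaiser
\cite{Kaiser} for the planar identity. Theorem~\ref{thm:red} rests on a
comparison with a tilted parabola rounded to integer values.

\section{The potential of the identity}\label{sec:pot}
Throughout, $\D f(x)=\sum_{y\sim x}(f(y)-f(x))$. For $F\subset\Z^d$ let
$\deg_F(x)$ be the number of neighbors of $x$ in $F$, and let
$\partial F$ be the set of sites outside $F$ with a neighbor in $F$.

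\paragraph{Comparison of integer-valued functions.}
A finite nonempty set $F$ is \emph{forbidden} for an integer-valued
function $\sigma$ if $\sigma(x)<\deg_F(x)$ for all $x\in F$. We use two
classical facts \cite{Dhar,MD}; see also \cite{HLMMPW}. First, a
function $\sigma\le2d-1$ on a box is a recurrent configuration if and
only if it has no forbidden set. (One-point sets account for the
condition $\sigma\ge0$.) Second, the identity is the only recurrent
configuration of the form $\D u$ with $u$ integer-valued and zero
outside the box.

Call a finite nonempty set $F$ a \emph{summit} of a function if the
function is constant on $F$ and strictly smaller on $\partial F$. The
next lemma is a form of the least action principle \cite{FLP}. Its
second assertion, in the plane, is \cite[Lemma~2.1]{Kaiser}.

\begin{lemma}\label{lem:comp}
Let $h\in\Z$ and let $f,g$ be integer-valued. If $F$ is a summit of
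$f-g$ and $h+\D g\le2d-1$ on $F$, then $F$ is forbidden for $h+\D f$.
Consequently, if $h+\D g\le2d-1$ on a finite nonempty set $D$ and
$h+\D f$ has no forbidden subset of $D$, then
\[
 \max_D(f-g)\le\max_{\partial D}(f-g).
\]
\end{lemma}

\begin{proof}
At $x\in F$, each neighbor outside $F$ contributes at most $-1$ to
$\D(f-g)(x)$, and the other neighbors contribute zero. Hence
$h+\D f(x)\le2d-1-(2d-\deg_F(x))<\deg_F(x)$. If the displayed
inequality failed, the maximizers of $f-g$ in $D$ would form a summit.
\end{proof}

Until Section~\ref{sec:red} we take $d=3$ and $h=0$, and we write
$I=I_{2n}$, $Q=Q_{2n}$ and $\eta=\eta_{2n}$. Let $u$ be the
integer-valued function with $\D u=\eta$ on $Q$ and $u=0$ outside $Q$.
By uniqueness, $u$ is invariant under permutations of the coordinates
and under each reflection $x_i\mapsto1-x_i$. Since $\eta\ge0$, the
maximum principle gives $u\le0$. Put
\[
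 L=-\min u,\qquad q(x)=\sum_{i=1}^3\frac{x_i(x_i-1)}2,\qquad w=u-q.
\]
On the lattice $q$ is nonnegative and integer-valued. It has the same
symmetries as $u$, and $\D q=3$.

\paragraph{The torsion function outside a ball.}
Let $\Omega=(-1,1)^3$, and let $T$ be the function on $\overline\Omega$
with continuum Laplacian $-1$ and zero boundary values.

\begin{lemma}\label{lem:torsion}
If $\xi\in\overline\Omega$ and $|\xi|\ge\sqrt3/2$, then $T(\xi)<0.1223$.
\end{lemma}

\begin{proof}
The function $T$ is positive and smooth in $\Omega$ and has the
symmetries of the cube. Odd reflection in the faces extends it to a
periodic function with bounded Laplacian, so
$T\in C^1(\overline\Omega)$. On the half-cube $\xi_1>0$ the derivative
$\partial_1T$ is harmonic. It is nonpositive on the face $\xi_1=1$ and
zero on the other five faces, so it is nonpositive throughout. By
symmetry $T$ is nonincreasing along rays from the origin, and it is
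enough to consider the sphere $|\xi|=\sqrt3/2$, which lies in $\Omega$.

The angular derivative $R=\xi_2\partial_1T-\xi_1\partial_2T$ is harmonic
in the prism $0<\xi_1<\xi_2<1$, $|\xi_3|<1$. It vanishes on the faces
$\xi_1=0$, $\xi_1=\xi_2$ and $\xi_3=\pm1$, and on $\xi_2=1$ it equals
$-\xi_1\partial_2T\ge0$. It is not identically zero, because
$T(0,1,0)=0<T(2^{-1/2},2^{-1/2},0)$. Thus $R>0$ in the prism. It follows
that rotating two unequal nonnegative coordinates towards each other
strictly increases $T$. The maximum on the sphere is therefore attained
at $\xi^*=(\frac12,\frac12,\frac12)$.

Let $\kappa_s$ solve the heat equation on $(-1,1)$ with initial value
one and zero boundary values. Then $0\le\kappa_s\le1$, and separation
of variables gives
\[
 T(\xi)=\int_0^\infty\prod_{i=1}^3\kappa_s(\xi_i)\,ds,\qquad
 \kappa_s(t)=\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}
 \cos\frac{(2j+1)\pi t}2\;e^{-(2j+1)^2\tau},
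\]
where $\tau=\pi^2s/4$. With $A=2\sqrt2/\pi$ we get
\[
 \kappa_s(\tfrac12)=A\Bigl(e^{-\tau}+\frac{e^{-9\tau}}3
 -\frac{e^{-25\tau}}5-\frac{e^{-49\tau}}7+\cdots\Bigr)
 \le A\Bigl(e^{-\tau}+\frac{e^{-9\tau}}3\Bigr),
\]
since consecutive pairs of terms form an alternating series with
decreasing absolute values. Use this bound for $\tau\ge0.07$ and the
bound $\kappa_s\le1$ for smaller $\tau$. Cubing and integrating gives
\[
 T(\xi^*)\le\frac4{\pi^2}\left[0.07+A^3\left(\frac{e^{-0.21}}3
 +\frac{e^{-0.77}}{11}+\frac{e^{-1.33}}{57}
 +\frac{e^{-1.89}}{729}\right)\right].
\]
The four fractions are less than $0.27020$, $0.04210$, $0.00465$ and
$0.00021$. Also $A^3<0.73$ and $4/\pi^2<0.4053$. Hence
$T(\xi^*)<0.4053\,(0.07+0.73\cdot0.3172)<0.1223$.
\end{proof}

\paragraph{The depth of the potential.}
We show next that for all large $n$
\begin{equation}\label{depth}
 L\le0.987\,n^2 .
\end{equation}
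For $\varepsilon>0$ let
$T_\varepsilon(\xi)=(1+\varepsilon)^2\,T(\xi/(1+\varepsilon))$. This
function is smooth and positive in a neighborhood of $\overline\Omega$.
For large $n$ the function $n^2T_\varepsilon(x/n)$ is thus positive on
$\partial Q$, and by Taylor's formula its lattice Laplacian on $Q$ is
$-1+O_\varepsilon(n^{-2})$. Since $\D u\le5$, the sum
$u+(5+\varepsilon)n^2T_\varepsilon(x/n)$ is superharmonic on $Q$ and
therefore nonnegative. Now $T_\varepsilon\to T$ uniformly on
$\overline\Omega$, and $5\cdot0.1223=0.6115$. Fixing a small
$\varepsilon$, we conclude from Lemma~\ref{lem:torsion} that
\[
 u\ge-0.6116\,n^2\quad\text{outside the ball}\quad
 D=\{x\in\Z^3:|x|<\tfrac{\sqrt3}2\,n\}.
\]

For large $n$ we have $D\subset Q$. The constant $\D q=3$ has no
forbidden set, since the lexicographically last site of any finite set
has at most three neighbors in it. Lemma~\ref{lem:comp} with $f=q$ and
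$g=u$ gives $\min_Dw\ge\min_{\partial D}w$. On $\partial D$ we have
$q=\frac38n^2+O(n)$. Therefore
\[
 u\ge w\ge-(0.6116+0.375)\,n^2-O(n)\qquad\text{on }D,
\]
and \eqref{depth} follows.

\paragraph{A slope bound on one plane.}
Write sites as $(t,y)\in\Z\times\Z^2$, and set
\[
 V(t,y)=u(t+1,y)-u(t,y).
\]
For $1\le k<n$ and every $y$ we have
\begin{equation}\label{reflect}
 0\le V(k,y)\le\mu,\qquad\text{where }
 \mu=\Bigl\lceil\frac{L}{2n+1-2k}\Bigr\rceil .
\end{equation}
This is a moving plane argument, of the kind applied to sandpile
odometers by Aleksanyan and Shahgholian \cite{AS}. Let
$\bar u(t,y)=u(2k+1-t,y)$ and $E=\{k+1,\dots,n\}\times I^2$. The mirror
image of $E$ lies in $Q$, so on $E$ both $\D u$ and $\D\bar u$ are at
most five and have no forbidden set. Consider the two pairs
\[
 (f,g)=(\bar u,\ u)\qquad\text{and}\qquad
 (f,g)=\bigl(u,\ \bar u+\mu(2t-2k-1)\bigr).
\]
For either pair, $f-g$ changes sign under the reflection. It is
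nonpositive on $\partial E\setminus Q$: on the lateral sides
$u=\bar u=0$, and for $t=n+1$ we use $u=0$, $-L\le\bar u\le0$ and the
choice of $\mu$. Suppose that $f-g$ has a positive maximum on $E$, and
let $F$ be the set of maximizers in $E$. A neighbor of $F$ in the plane
$t=k$ is the mirror image of a site of $F$, so $f-g$ is negative there.
Hence $F$ is a summit, and by Lemma~\ref{lem:comp} it is forbidden for
$\D f$. This is impossible, so $f\le g$ on $E$. Taking $t=k+1$ gives
\eqref{reflect} for $y\in I^2$, and $V$ vanishes for all other $y$.

Now take $k=\lfloor n/2\rfloor$ and $a=\lfloor n/80\rfloor$. By
\eqref{depth}, $\mu\le0.987\,n+1$, whereas $2k-a\ge0.9875\,n-1$. For
large $n$ it follows that
\begin{equation}\label{plane}
 V(k,y)<2k-a\qquad\text{for all }y\in\Z^2 .
\end{equation}

\section{Carrying the bound to the center}\label{sec:center}
\paragraph{A running minimum.}
Linear interpolation between $V(0,y)=0$ and \eqref{plane} would suggest
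a slope for $V$ slightly smaller than two. The next lemma rounds this
slope down to one in a slab around the center.

\begin{lemma}\label{lem:slab}
Let $1\le a\le k<n$ be integers for which \eqref{plane} holds. Then
\[
 V(t,y)\le t+(t-a)_+\qquad(0\le t\le k,\ y\in\Z^2).
\]
\end{lemma}

\begin{proof}
Define $\varphi(0)=0$ and $\varphi(t+1)-\varphi(t)=t+(t-a)_+$ for
$t\ge0$. The second difference of $\varphi$ is one for $1\le t\le a$
and two for $t>a$. For $0\le t\le k+1$ put
\[
 p(t,y)=u(t,y)-\varphi(t),\qquad
 m(t,y)=\min_{0\le s\le\min(t,k)}p(s,y),\qquad g=m+\varphi .
\]
Symmetry gives $p(0,y)=p(1,y)$, and \eqref{plane} says that
$p(k+1,y)<p(k,y)$. The lemma asserts that $p$ is nonincreasing in $t$,
so it remains to show that $p=m$ for $t\le k$.

Suppose instead that $u-g=p-m$ has a positive maximum $M$ over
$0\le t\le k$, and let $F$ be the set of maximizers in this range. The
difference $p-m$ vanishes for $t\le1$. It also vanishes in this range
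for $y\notin I^2$, where $p=-\varphi$. Thus $F\subset Q$. If
$(k,y)\in F$, then
\[
 (p-m)(k+1,y)=p(k+1,y)-m(k,y)<M .
\]
Hence $F$ is a summit of $u-g$.

Fix $(t,y)\in F$, and let $s$ be the largest index in $[0,t]$ with
$p(s,y)=m(t,y)$. Then $1\le s<t$. By the choice of $s$ and integrality,
\[
 p(s-1,y)\ge p(s,y),\qquad p(s+1,y)\ge p(s,y)+1 .
\]
Adding $\varphi$, we see that the second difference of $u$ in the first
coordinate is at least two at $(s,y)$. Let $\D_y$ denote the lattice
Laplacian in the other two coordinates. Since $\D u(s,y)\le5$, we obtain
$\D_yu(s,y)\le3$.

The index $s$ competes in the minimum defining $m$ at all six neighbors
of $(t,y)$. Thus $m(t\pm1,y)\le p(s,y)=m(t,y)$, and $m(t,y')\le p(s,y')$
for $y'\sim y$. It follows that
\[
 \D g(t,y)\le\D m(t,y)+2\le\D_yu(s,y)+2\le5 .
\]
By Lemma~\ref{lem:comp} the set $F$ is forbidden for $\eta$, which
contradicts recurrence.
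\end{proof}

\paragraph{Why the center is constant, proof of Theorem~\ref{thm:cube}
for even sides.}
Lemma~\ref{lem:slab} gives $w(t+1,y)\le w(t,y)$ for $1\le t\le a$.
By symmetry, within $Q_{2a+2}$ the function $w$ does not increase when
any coordinate moves away from the center. In particular
$w\le w_0:=w(1,1,1)$ on $Q_{2a+2}$.

Suppose that $w(b)=w_0$ for some $b\in\{1,\dots,a\}^3$. Then $w=w_0$ on
the whole box
\[
 B=\prod_{i=1}^3\{1-b_i,\dots,b_i\},
\]
and $\partial B\subset Q_{2a+2}$, so $\eta=3+\D w\le3$ on $B$. If
$w<w_0$ at a neighbor of $b$, then $\eta\le2$ at $b$ and, by symmetry,
at all eight corners of $B$. Each side of $B$ has at least two sites.
The corners therefore have three neighbors in $B$, and all other sites
of $B$ have at least four. This would make $B$ forbidden.

Hence $w=w_0$ at every neighbor of $b$. Induction from $b=(1,1,1)$ and
symmetry give
\begin{equation}\label{flat}
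 w=w_0\qquad\text{on }Q_{2a}\cup\partial Q_{2a}.
\end{equation}
Thus $\eta_{2n}=3+\D w=3$ on $Q_{2a}$.

\paragraph{Inserting the central planes, proof for odd sides.}
Put $\langle t\rangle=\max(|t|,1)$, and apply this notation to vectors
coordinatewise. We prove that
\begin{equation}\label{odd}
 \eta_{2n+1}=\D\tilde u\quad\text{on }Q_{2n+1},
 \qquad\text{where }\tilde u(x)=u(\langle x\rangle).
\end{equation}
The planes are inserted one at a time. Let $J\subset\Z^2$ be a
rectangle, and let $f$ be an integer-valued function vanishing outside
$I_{2n}\times J$. Assume that $\D f$ is recurrent on this box and that
\begin{equation}\label{insert}
 f(1-t,y)=f(t,y),\qquad f(2,y)-f(1,y)\in\{0,1\}.
\end{equation}
The function $\tilde f(t,y)=f(\langle t\rangle,y)$ vanishes outside
$I_{2n+1}\times J$, and on this larger box
\begin{equation}\label{heights}
 \D\tilde f(t,y)=
 \begin{cases}
  \D f(|t|,y),&t\ne0,\\
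  \D f(1,y)-\bigl(f(2,y)-f(1,y)\bigr),&t=0.
 \end{cases}
\end{equation}
In particular $\D\tilde f\le5$.

Suppose that $\D\tilde f$ has a forbidden set $F$, with layers
$F_t=\{y:(t,y)\in F\}$. A union of forbidden sets is forbidden, so we
may assume $F_{-t}=F_t$. Define a nonempty set $G\subset I_{2n}\times J$
by its layers
\[
 G_1=F_0\cup F_1,\qquad G_t=F_t\quad(t\ge2),\qquad G_{1-t}=G_t .
\]
A site of $F$ with $t\ge1$ has the same height for $\D f$ as for
$\D\tilde f$, and at least as many neighbors in $G$ as in $F$. If
$y\in F_0\setminus F_1$, all neighbors of $(0,y)$ in $F$ lie in its own
layer, while $(1,y)$ has the additional neighbor $(0,y)$ in $G$. Hence
\[
 \deg_G(1,y)\ge\deg_F(0,y)+1>\D\tilde f(0,y)+1\ge\D f(1,y).
\]
By symmetry $G$ is forbidden for $\D f$, a contradiction. So
$\D\tilde f$ is recurrent.

By \eqref{reflect} with $k=1$ and Lemma~\ref{lem:slab} with $t=1$, the
function $u$ satisfies \eqref{insert} in each of the three coordinates.
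Inserting a plane in one coordinate preserves \eqref{insert} in the
others. After three insertions we find that $\D\tilde u$ is recurrent.
Since $\tilde u$ is integer-valued and vanishes outside $Q_{2n+1}$,
this proves \eqref{odd}.

Applying \eqref{heights} three times gives, with $e_i$ the coordinate
vectors,
\[
 \eta_{2n+1}(x)=\eta_{2n}(\langle x\rangle)
 -\sum_{i:\,x_i=0}\bigl(u(\langle x\rangle+e_i)-u(\langle x\rangle)\bigr).
\]
The sum is empty off the coordinate planes. For $x\in Q_{2a+1}$ the
first term is three, and by \eqref{flat} each summand is one. This
completes the proof of Theorem~\ref{thm:cube}. \hfill$\square$

\section{Dimensional reduction away from the central slice}\label{sec:red}
Now let $d\ge2$, and translate the cube so that $Q=\{1,\dots,N\}^d$.
Then $\rho(t)=\min(t,N+1-t)$ for $0\le t\le N+1$, and the central slice
is $z=\ell$, where $\ell=\lceil N/2\rceil$. Odometers are extended by
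zero. The configuration $s_d=2d+\D v_d$ is recurrent, because the
constant $2d$ can be obtained from any stable configuration by adding
grains. We use Lemma~\ref{lem:comp} with $h$ equal to twice the dimension.

\paragraph{Two upper bounds.}
Regarded as a function on $\Z^d$, the odometer $v_{d-1}(x')$ is
nonnegative and satisfies $2d+\D v_{d-1}=s_{d-1}+2\le2d-1$ on $Q$. The
polynomial $P(t)=t(2\ell+1-t)/2$ is integer-valued, is nonnegative for
$0\le t\le N+1$, and has second difference $-1$. Its largest value on
$\Z$ is $P(\ell)$. Lemma~\ref{lem:comp} in dimensions $d$ and $d-1$ gives
\begin{equation}\label{upper}
 v_d(x',z)\le v_{d-1}(x')\le P(x_1)\le P(\ell)\qquad\text{on }Q.
\end{equation}

\paragraph{Checking recurrence one column at a time.}
Our lower bounds have the form $f=v_{d-1}(x')-H(x',z)$ with $H\ge0$
integer-valued. On $Q$,
\[
 2d+\D f=s_{d-1}(x')+b(x',z),\qquad b=2-\D H.
\]
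We call the $z$-direction vertical. The following criterion needs no
information about the patterns of $s_{d-1}$.

\begin{lemma}\label{lem:column}
Let $b\ge0$ be integer-valued on $Q$. Suppose that in each vertical
column any two zeros of $b$ are separated by a site where $b\ge2$. Then
$s_{d-1}(x')+b(x',z)$ has no forbidden subset of $Q$.
\end{lemma}

\begin{proof}
Let $F\subset Q$ be nonempty, and let $F'$ be its projection to the
first $d-1$ coordinates. Since $s_{d-1}$ is recurrent, some $x'\in F'$
has $s_{d-1}(x')\ge\deg_{F'}(x')$. Every site of $F$ above $x'$
therefore has at most $s_{d-1}(x')$ horizontal neighbors in $F$.

Take a maximal vertical interval of $F$ above $x'$. It contains a site
at which $b$ is at least the number of vertical neighbors in $F$.
This is clear if the interval is a single site. Otherwise, either
$b\ge1$ at an endpoint, or $b$ vanishes at both endpoints and $b\ge2$
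somewhere between them. At such a site $s_{d-1}+b\ge\deg_F$, so $F$ is
not forbidden.
\end{proof}

First take $H=P(\ell)-P(\rho(z))$. Then $b=1$ everywhere, except that
$b=0$ at $z=\ell$ when $N$ is odd. We have $f\le0$ on the lateral part
of $\partial Q$, where $v_{d-1}=0$, and also for $z\in\{0,N+1\}$ by
\eqref{upper}. Lemmas~\ref{lem:column} and~\ref{lem:comp} give
$f\le v_d$ on $Q$. Together with \eqref{upper}, this recovers
Bou-Rabee's equality for the final odometers,
\begin{equation}\label{slice}
 v_d(x',\ell)=v_{d-1}(x').
\end{equation}

\paragraph{A tilted parabola, proof of Theorem~\ref{thm:red}.}
Put
\[
 r=\Bigl\lceil\frac{\sqrt3-1}2\,(N+2)\Bigr\rceil,\qquad
 \psi(t)=\Bigl\lfloor\frac{(t_+)^2}4\Bigr\rfloor,\qquad
 H(x',z)=\psi(x_1-z+r).
\]
Since $\psi(t+1)-\psi(t)=\lceil t_+/2\rceil$, the second difference of
$\psi$ is one at the positive odd integers and zero at all other
integers. It enters $\D H$ twice. Thus $b$ takes only the values zero
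and two, and no two zeros are adjacent in a column. Hence
Lemma~\ref{lem:column} applies again.

We compare $f=v_{d-1}-H$ with $v_d$ on the part of $Q$ where $z<\ell$.
On its lateral boundary $f\le0=v_d$, and on $z=\ell$ we have $f\le v_d$
by \eqref{slice}. For the remaining side $z=0$, note that
$(\sqrt3+1)r\ge N+2\ge2\ell+1$. For $t\ge0$ this gives
\[
 (t+r)^2-4P(t)=3t^2+r^2+2tr-2t(2\ell+1)\ge(\sqrt3\,t-r)^2\ge0 .
\]
As $P(x_1)$ is an integer, we conclude that
$\psi(x_1+r)\ge P(x_1)\ge v_{d-1}(x')$, so $f\le0$ on $z=0$. By
Lemma~\ref{lem:comp} and \eqref{upper},
\[
 v_{d-1}(x')-\psi(x_1-z+r)\le v_d(x',z)\le v_{d-1}(x')
 \qquad(x\in Q,\ z\le\ell).
\]

The function $\psi$ vanishes at all integers $t\le1$. Using the
symmetries of the cube, we obtain $v_d(x',z)=v_{d-1}(x')$ at every site
of $Q$ with $\rho(z)-\rho(x_i)\ge r-1$ for some $i<d$. A site $x$ as in
Theorem~\ref{thm:red} has $\rho(z)-\rho(x_i)\ge r$, so the equality
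holds at $x$ and at all its neighbors in $Q$. Since $\rho(z)\ge2$, any
neighbor of $x$ outside $Q$ is a horizontal one, and both odometers
vanish there. Therefore $\D v_d(x)=\D v_{d-1}(x')$, which gives
$s_d(x)=s_{d-1}(x')+2$. \hfill$\square$

\begin{thebibliography}{99}
\small
\setlength{\parsep}{0pt}
\setlength{\itemsep}{3pt}

\bibitem{AS} H. Aleksanyan, H. Shahgholian,
\emph{Discrete balayage and boundary sandpile},
J. Anal. Math. \textbf{138} (2019), 361--403.
\url{https://arxiv.org/abs/1607.01525}.

\bibitem{Bou} A. Bou-Rabee,
\emph{Dynamic dimensional reduction in the Abelian sandpile},
Comm. Math. Phys. \textbf{390} (2022), 933--958.
\url{https://arxiv.org/abs/2009.05968}.

\bibitem{CPS} S. Caracciolo, G. Paoletti, A. Sportiello,
\emph{Explicit characterization of the identity configuration in an
Abelian sandpile model},
J. Phys. A \textbf{41} (2008), 495003.
\url{https://arxiv.org/abs/0809.3416}.

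\bibitem{Creutz} M. Creutz,
\emph{Abelian sandpiles},
Computers in Physics \textbf{5} (1991), 198--203.

\bibitem{Dhar} D. Dhar,
\emph{Self-organized critical state of sandpile automaton models},
Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem{DRSV} D. Dhar, P. Ruelle, S. Sen, D.-N. Verma,
\emph{Algebraic aspects of Abelian sandpile models},
J. Phys. A \textbf{28} (1995), 805--831.
\url{https://arxiv.org/abs/cond-mat/9408020}.

\bibitem{FLP} A. Fey, L. Levine, Y. Peres,
\emph{Growth rates and explosions in sandpiles},
J. Stat. Phys. \textbf{138} (2010), 143--159.
\url{https://arxiv.org/abs/0901.3805}.

\bibitem{HLMMPW} A. E. Holroyd, L. Levine, K. M\'esz\'aros,
Y. Peres, J. Propp, D. B. Wilson,
\emph{Chip-firing and rotor-routing on directed graphs},
in \emph{In and Out of Equilibrium 2}, Progress in Probability
\textbf{60}, Birkh\"auser, 2008, 331--364.
\url{https://arxiv.org/abs/0801.3306}.

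\bibitem{Kaiser} R. Kaiser,
\emph{On the central square of constant height of the identity sandpile
in square boxes with wired boundary conditions},
preprint, 2026.
\url{https://arxiv.org/abs/2612.11003}.

\bibitem{Kal} N. Kalinin,
\emph{Straight boundary segments in the limiting shapes of Abelian
sandpiles},
preprint, 2026.
\url{https://arxiv.org/abs/2611.38060}.

\bibitem{LR} Y. Le Borgne, D. Rossin,
\emph{On the identity of the sandpile group},
Discrete Math. \textbf{256} (2002), 775--790.

\bibitem{LKG} S. H. Liu, T. Kaplan, L. J. Gray,
\emph{Geometry and dynamics of deterministic sand piles},
Phys. Rev. A \textbf{42} (1990), 3207--3212.

\bibitem{MD} S. N. Majumdar, D. Dhar,
\emph{Equivalence between the Abelian sandpile model and the $q\to0$
limit of the Potts model},
Physica A \textbf{185} (1992), 129--145.

\bibitem{Mel} A. Melchionna,
\emph{The sandpile identity element on an ellipse},
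Discrete Contin. Dyn. Syst. \textbf{42} (2022).
\url{https://arxiv.org/abs/2007.05792}.

\end{thebibliography}
\end{document}
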